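\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[The square-free sieve on thin groups]{The square-free sieve and random walks on thin groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
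We solve the square-free sieve problem for random walks on thin groups over global function fields. Let $\Gamma$ be a finitely generated subgroup of $SL(n,\F_q[t])$ which satisfies strong approximation, and let $f$ be a polynomial of any degree in the matrix entries, with no repeated factor on $SL(n)$. We show that the value of $f$ at the $k$-th step of a random walk on $\Gamma$ is square-free with probability tending to the product of the local densities, with a stretched exponential error. The same holds for semisimple simply connected groups over any global function field. No expansion hypothesis is needed.
\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

Let $\Gamma$ be a finitely generated group of matrices with entries in $\Z$ or in $\F_q[t]$, and let $f$ be a polynomial in the entries with no repeated factor. How often is $f(\gamma)$ square-free as $\gamma$ varies in $\Gamma$? One expects the answer to be a product of local densities, even when $\Gamma$ is \emph{thin}, that is, of infinite index in the integral points of its Zariski closure.

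The affine sieve of Bourgain, Gamburd and Sarnak~\cite{BGS} and the sieve for random walks of Kowalski~\cite[Chap.~7]{Ko} control the divisibility of $f(\gamma)$ by moduli up to a small power of the size of $\gamma$. This produces almost prime values, but it does not exclude the square of a large prime. Bourgain and Kontorovich~\cite{BK} overcame this difficulty for $f=\Tr^2-4$ on the semigroups of continued fractions with a sufficiently large alphabet. We know of no result, over $\Z$ or over $\F_q[t]$, that applies to a general thin group and a general $f$.

Over function fields, the corresponding problem for affine space was solved by Ramsay~\cite{Ra} for separable polynomials in one variable and by Poonen~\cite{Po} in general. Their results were extended to prime arguments by Lando~\cite{La} and to short intervals by Carmon and Entin~\cite{CE}. Poonen's method adds $p$-th powers to the variables and applies the sieve of Ekedahl~\cite{Ek}, which moves one coordinate at a time. Neither operation is available in a thin group. For such groups, expansion in positive characteristic has been established for restricted families of square-free moduli by Bradford~\cite{Br} and by Longo and Salehi Golsefidy~\cite{LS}.

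\medskip
In this paper we settle the function field case, for elements chosen by a random walk. Let $\mu$ be a probability measure on $\Gamma$ whose support $S$ is finite, contains $1$ and generates $\Gamma$ as a group. It need not be symmetric. We put
$$
X_0=1,\qquad X_{k+1}=X_k\xi_{k+1},
$$
where the $\xi_k$ are independent with law $\mu$. An element is called square-free if it is not divisible by the square of any prime; in particular $0$ is not square-free.

For $\Gamma\subset SL(n,\F_q[t])$, let $\widehat\Gamma$ be the closure of $\Gamma$ in $\prod_\pi SL(n,\F_q[t]/\pi^2)$, where $\pi$ runs over the monic irreducible polynomials. We denote by $c(\Gamma,f)$ the Haar measure of the set of elements of $\widehat\Gamma$ at which $f$ is nonzero modulo every $\pi^2$. Apart from one factor accounting for finitely many primes, this is the usual Euler product; see~\eqref{euler}. Here is a sample of our main result.

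\begin{theorem}\label{thm-sl}
Let $n\geqslant2$ and let $q$ be a power of a prime $p\geqslant5$. Let $\Gamma\subset SL(n,\F_q[t])$ be finitely generated and Zariski dense, and assume that the elements $\Tr(\gamma)\Tr(\gamma^{-1})$, $\gamma\in\Gamma$, generate the field $\F_q(t)$. Let $f$ be a polynomial in the matrix entries, with coefficients in $\F_q[t]$, which is nonzero and has no repeated factor in the coordinate ring of $SL(n)$ over $\F_q(t)$. Then
$$
\Prob(f(X_k)\text{ is square-free})=c(\Gamma,f)+O(\exp(-k^\beta)),
$$
where $\beta>0$ depends only on $n$. Moreover $c(\Gamma,f)>0$ as soon as $f(\gamma)$ is square-free for a single $\gamma\in\Gamma$.
\end{theorem}

There is no restriction on the degree of $f$ or on the growth rate of $\Gamma$. In the following consequence, part (ii) is a function field counterpart of the theorem of~\cite{BK}, with an alphabet of only two letters.

\begin{corollary}\label{cor}
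(i) For $\Gamma$ as in Theorem~\ref{thm-sl}, the probability that the characteristic polynomial of $X_k$ has square-free discriminant tends to a limit. The limit is positive if one element of $\Gamma$ has this property.

(ii) Let $p\geqslant5$, and put $g_a=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$ for $a\in\F_p[t]$. Let $\theta_l$ be the proportion of the sequences $(a_1,\ldots,a_{2l})\in\{t,t+1\}^{2l}$ for which $\Tr(g_{a_1}\cdots g_{a_{2l}})^2-4$ is square-free. Then $\limsup_l\theta_l>0$.
\end{corollary}

The proof starts from the observation, basic to~\cite{Ra,Po}, that $\pi^2$ divides a polynomial exactly when $\pi$ divides both it and its derivative. The map $\gamma\mapsto(\gamma,\gamma')$ is a homomorphism into a group of jets, in the sense of Buium~\cite{Bu}, and in that group the condition defines a subvariety $Z$ of codimension two. Primes of degree up to a small power of $k$ are handled by known bounds for the diameters of finite simple groups.

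The main point is the treatment of the remaining primes. We resample the last steps of the walk $J$ times, and we construct an auxiliary polynomial, of degree roughly $\sqrt J$, which vanishes on the $J$ corresponding translates of $Z$. Every prime that spoils one of the $J$ samples divides a single value of this polynomial, and it is unlikely to spoil two samples. For large $J$ there are therefore too few such primes to spoil more than a small proportion of the samples.

Section~\ref{sec-main} contains the general statement, which is valid in every positive characteristic. The derivation is essential to the argument, and we prove nothing about the problem over $\Z$.

\section{Estimates for the random walk}\label{sec-walk}

We first fix the general setting. Let $K$ be a global function field of characteristic $p$ with field of constants $\F_q$. Let $\Oo$ be the ring of functions that are regular outside a finite nonempty set of places. A \emph{prime} is a maximal ideal $\p$ of $\Oo$, and we write $\F_\p=\Oo/\p$ and $N\p=|\F_\p|=q^{\deg\p}$. The letter $\m$ always denotes a product of distinct primes.

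Let $G\subset SL(n)$ be a closed flat subgroup scheme over $\Oo$ whose generic fibre is connected, semisimple and simply connected, of dimension $d>0$. Let $\Gamma\subset G(\Oo)$ be finitely generated, and let $\mu$, $S$ and $(X_k)$ be as in the introduction. We assume strong approximation in the following form.

\medskip
\noindent(SA) \emph{There is a finite set of primes $\Sigma_0$ such that $\Gamma$ maps onto $G(\Oo/\m^2)$ whenever $\m$ has no prime factor in $\Sigma_0$.}

\medskip
Let $\Gamma_\m$ be the image of $\Gamma$ in $G(\Oo/\m^2)$. Let $\widehat\Gamma$ be the closure of $\Gamma$ in $\prod_\p G(\Oo/\p^2)$, and $\nu$ its Haar probability measure.

The kernel of reduction modulo the squares of the primes in $\Sigma_0$ has finite index in $\Gamma$. By (SA), its closure in $\prod_{\p\notin\Sigma_0}G(\Oo/\p^2)$ has finite index, and so is open. Hence, for every large enough finite set of primes $\Sigma$,
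\begin{equation}\label{product}
\widehat\Gamma=\widehat\Gamma_\Sigma\times\prod_{\p\notin\Sigma}G(\Oo/\p^2),
\end{equation}
where $\widehat\Gamma_\Sigma$ is a finite group.

We choose $\Sigma$ so that, in addition, $G$ is smooth with connected, semisimple, simply connected fibres outside $\Sigma$, and $N\p\geqslant4$ for $\p\notin\Sigma$. For such $\p$, the centre of $G(\F_\p)$ has bounded order. The quotient of $G(\F_\p)$ by its centre is a product of at most $d$ nonabelian simple groups of Lie type, of rank at most $d$.

The set $\Sigma$ will be enlarged finitely many times in Section~\ref{sec-local}. Implied constants may depend on $\Oo$, $G$, $\Gamma$, $\mu$ and the function $f$ introduced there, but on nothing else.

\subsection{Diameters of congruence quotients}
For a finite group $F$, let $\diam(F)$ be the largest diameter of an undirected Cayley graph of $F$, taken over all generating sets. We use four facts.

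\begin{enumerate}
\item[(D1)] If $N$ is normal in $F$, then $2\diam(F)+1\leqslant(2\diam(N)+1)(2\diam(F/N)+1)$. Indeed, by Schreier's lemma $N$ is generated by words of length at most $2\diam(F/N)+1$.
\item[(D2)] If $F$ is abelian of exponent $e$, then $\diam(F)\leqslant e\log_2|F|$. Indeed, every generating set contains one with at most $\log_2|F|$ elements.
\item[(D3)] If $T$ is a finite simple group of Lie type of rank at most $d$, then $\diam(T)\ll(\log|T|)^{\kappa_0}$, with $\kappa_0\geqslant 1$ depending only on $d$. This is due to Pyber and Szab\'o~\cite[Th.~2]{PS}; see also~\cite{BGT}.
\item[(D4)] If $T_1,\ldots,T_r$ are nonabelian simple groups of Lie type of rank at most $d$, then $\diam(T_1\times\cdots\times T_r)\ll r^3\max_i\diam(T_i)$. This is due to Dona~\cite[Th.~1.1(b)]{Do}.
\end{enumerate}

\begin{lemma}\label{lem-diam}
There is $\kappa\geqslant1$, depending only on $d$, such that $\diam(\Gamma_\m)\ll(\deg\m)^\kappa$ for all $\m$.
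\end{lemma}

\begin{proof}
By~\eqref{product}, $\Gamma_\m$ has a normal series with the following four quotients, where the products run over the $\p\mid\m$ outside $\Sigma$:
\begin{itemize}
\item a group of bounded order;
\item the product of the groups $G(\F_\p)$ modulo their centres;
\item the product of these centres;
\item the product of the kernels of the maps $G(\Oo/\p^2)\to G(\F_\p)$.
\end{itemize}
The last two are abelian of bounded exponent, since the kernels are killed by $p$. As $\log|\Gamma_\m|\ll\deg\m$, their diameters are $\ll\deg\m$ by (D2). The second has diameter $\ll(\deg\m)^{\kappa_0+3}$ by (D3) and (D4). By (D1) we may take $\kappa=\kappa_0+5$.
\end{proof}

\subsection{Equidistribution}
From now on $\alpha=1/(8\kappa)$. We use the standard passage from a diameter bound to a spectral gap.

\begin{proposition}\label{prop-equi}
For all large $k$, all $\m$ with $\deg\m\leqslant k^\alpha$ and all subsets $E\subset\Gamma_\m$, we have
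$$
\Bigl|\Prob(X_k\bmod\m^2\in E)-\frac{|E|}{|\Gamma_\m|}\Bigr|\leqslant\exp(-\sqrt k).
$$
\end{proposition}

\begin{proof}
We may assume that $\Gamma_\m$ is nontrivial. Put $\delta=\diam(\Gamma_\m)$ and $\mu_0=\min_{s\in S}\mu(s)$. Let $\Gamma_\m$ act on $\ell^2(\Gamma_\m)$ by $(g\varphi)(x)=\varphi(xg)$, and put $T=\sum_s\mu(s)s$.

Suppose that $\varphi$ has mean zero. The average of $\|g\varphi-\varphi\|^2$ over $g\in\Gamma_\m$ is then $2\|\varphi\|^2$. Since every $g$ has word length at most $\delta$, some $s\in S$ satisfies $\|s\varphi-\varphi\|\geqslant\sqrt2\,\|\varphi\|/\delta$. As $1\in S$, we get
$$
\|\varphi\|^2-\|T\varphi\|^2=\frac12\sum_{s,s'\in S}\mu(s)\mu(s')\|s\varphi-s'\varphi\|^2\geqslant\frac{2\mu_0^2}{\delta^2}\|\varphi\|^2 .
$$
Thus $T$ has norm at most $\exp(-\mu_0^2/\delta^2)$ on functions of mean zero.

For $\varphi=\mathbf 1_E-|E|/|\Gamma_\m|$, the quantity to be estimated is $|T^k\varphi(1)|$. It is at most $|\Gamma_\m|^{1/2}\exp(-k\mu_0^2/\delta^2)$. Finally $\log|\Gamma_\m|\ll k^{1/8}$, while $k/\delta^2\gg k^{3/4}$ by Lemma~\ref{lem-diam}.
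\end{proof}

\section{Local densities and the group of jets}\label{sec-local}

We fix a nonzero $f\in\Oo[G]$ such that the ring $K[G]/(f)$ is reduced. Let $R\supset\Oo$ be the ring obtained by also allowing poles at $\Sigma$. The primes of $R$ are the primes outside $\Sigma$, and in this section $G$ is regarded as a scheme over $R$.

\subsection{Review of jets}
Choose $t\in K\setminus K^p$. Enlarge $\Sigma$ so that $t\in R$ and $dt$ generates $\Omega_{R/\F_q}$. Then $\partial=d/dt$ is a derivation of $R$. Finite fields are perfect, so $\partial$ sends a uniformizer at any prime $\p$ of $R$ to a unit at $\p$. Therefore
\begin{equation}\label{square}
a\in\p^2\iff a\in\p\ \text{ and }\ \partial a\in\p .
\end{equation}
Comparing cardinalities, we see that $a\mapsto a+(\partial a)\eps$ induces an isomorphism $R/\p^2\simeq\F_\p[\eps]$, where $\eps^2=0$.

For an $R$-algebra $B$, we make $B[\eps]$ into an $R$-algebra by $a\mapsto a+(\partial a)\eps$, and we put
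$$
H(B)=G(B[\eps]).
$$
This defines an affine group scheme $H$ over $R$. Its points are pairs of matrices $(x,x')$, standing for $x+x'\eps$, and they multiply by the rule $(x,x')(y,y')=(xy,x'y+xy')$.

Equivalently, view $G$ as a smooth variety of dimension $d+1$ over $\F_q$. Then $H$ is the variety of tangent vectors $v$ to $G$ such that $dt(v)=1$. In particular $H\to G$ is a bundle of affine spaces of dimension $d$. So $H$ is a smooth irreducible $\F_q$-variety of dimension $2d+1$, and its fibres $H_\p$ are geometrically integral of dimension $2d$.

The map
$$
j:G(R)\to H(R),\qquad j(\gamma)=(\gamma,\partial\gamma),
$$
is a homomorphism. It induces an isomorphism $G(R/\p^2)\simeq H(\F_\p)$. Since $|G(\F_\p)|\geqslant(N\p-1)^d$, we have $|H(\F_\p)|\gg N\p^{2d}$.

We embed $H$ in an affine space over $\F_q$, using as coordinates a fixed set of generators of $R$ together with the entries of $x$ and $x'$. A regular function on $H$, and in particular an element of $R$, has \emph{degree at most $D$} if it is given by a polynomial of total degree at most $D$ in these coordinates. We shall use two immediate facts, for $D,k\geqslant1$.
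\begin{itemize}
\item If $y$ is a product of $k$ elements of $S$, the entries of $j(y)$ and $j(y)^{-1}$ have degree $\ll k$.
\item If $a\in R$ is nonzero and has degree at most $D$, then $\sum_{\p\mid a}\deg\p\ll D$. Indeed, its divisor of poles has degree $\ll D$.
\end{itemize}

\subsection{Values divisible by a square}
Write $f(x+x'\eps)=f(x)+\dot f(x,x')\eps$. Then $\dot f$ is the restriction of the differential $df$ to $H$, and $\dot f(j(\gamma))=\partial(f(\gamma))$. Let $Z\subset H$ be the closed subscheme defined by $f=\dot f=0$. By~\eqref{square},
\begin{equation}\label{jet-square}
f(\gamma)\in\p^2\iff j(\gamma)\bmod\p\in Z(\F_\p).
\end{equation}

\begin{lemma}\label{lem-codim}
After enlarging $\Sigma$, the function $f$ vanishes identically on no fibre $G_\p$, we have $\dim Z\leqslant2d-1$, and
$$
\rho(\p):=\frac{|Z(\F_\p)|}{|H(\F_\p)|}\ll N\p^{-2}\qquad(\p\notin\Sigma).
$$
\end{lemma}

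\begin{proof}
Let $W\subset G$ be the hypersurface $f=0$. Enlarge $\Sigma$ so that every component of $W$ dominates $\Spec R$; this gives the first assertion. By the hypothesis on $f$, the scheme $W$ is now reduced at its generic points. As $\F_q$ is perfect, $W$ is smooth over $\F_q$ on a dense open subset $W^\circ$, and $df$ is nonzero at every point of $W^\circ$.

The fibre of $H$ above a geometric point $x$ of $W^\circ$ is the affine hyperplane $dt(v)=1$ of the tangent space to $G$ at $x$. This hyperplane spans the tangent space, so $df$ does not vanish identically on it. Hence $Z$ has fibres of dimension at most $d-1$ above $W^\circ$, and $W^\circ$ has dimension at most $d$. The complement $W\setminus W^\circ$ has dimension at most $d-1$, and above it the fibres have dimension at most $d$. This proves that $\dim Z\leqslant2d-1$.

Enlarge $\Sigma$ so that every component of $Z$ dominates $\Spec R$. The fibres $Z_\p$ then have dimension at most $2d-2$ and bounded degree. An affine variety $V$ over a finite field $\F$ has at most $\deg(V)|\F|^{\dim V}$ rational points, where $\deg(V)$ is the sum of the degrees of its components. This gives the bound for $\rho(\p)$.
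\end{proof}

Using the comultiplication of $K[G]$, write
\begin{equation}\label{comult}
f(gx)=\sum_{i=1}^w a_i(g)e_i(x),
\end{equation}
where $e_1,\ldots,e_w$ are linearly independent over $K$. We enlarge $\Sigma$ for the last time, so that all the $a_i$ and $e_i$ lie in $R[G]$.

\subsection{Escape from hypersurfaces}
The dependence on the degree in the next bound matters, because our auxiliary polynomial will have very large degree.

\begin{proposition}\label{prop-escape}
If $Q$ is a nonzero regular function on $H$ of degree at most $D$, where $D\geqslant1$, then
$$
\Prob\bigl(Q(j(X_k))=0\bigr)\ll D\,q^{-k^\alpha/2}.
$$
\end{proposition}

\begin{proof}
We may assume that $k$ is large and that $D\leqslant q^{k^\alpha/2}$. A fibre $H_\p$ on which $Q$ vanishes identically is a component of the hypersurface $Q=0$ of $H$. By B\'ezout's inequality there are $\ll D$ such fibres. On the other hand, there are $\gg q^h/h$ primes of degree $h=\lfloor k^\alpha\rfloor$. We can therefore choose a prime $\p\notin\Sigma$ of degree $h$ such that $Q$ does not vanish identically on $H_\p$.

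By B\'ezout's inequality again, $Q$ has $\ll D\,N\p^{2d-1}$ zeros in $H(\F_\p)$. Since $\Gamma_\p\simeq H(\F_\p)$, Proposition~\ref{prop-equi} shows that $Q(j(X_k))\in\p$ with probability $\ll Dq^{-h}+\exp(-\sqrt k)$.
\end{proof}

We also need a bound modulo primes that are too large for equidistribution. As in the work of Bourgain and Gamburd~\cite{BG}, it comes from the fact that a congruence between short words modulo a large prime is an equality.

\begin{proposition}\label{prop-oneprime}
There are constants $C_0\geqslant1$ and $\eta>0$ such that, for all $m\geqslant1$, all primes $\p\notin\Sigma$ with $\deg\p>C_0m$, and all $g\in G(R)$,
$$
\Prob\bigl(f(gX_m)\in\p\bigr)\ll\exp(-\eta m^\alpha).
$$
\end{proposition}

\begin{proof}
Let $Y_1,\ldots,Y_w$ be independent copies of $X_m$, and put $\Delta=\det(e_i(Y_l))_{i,l}\in R$. The function $f$ is nonzero on $G_\p$, and so is its translate by $g$. By~\eqref{comult}, the vector $(a_i(g))_i$ is therefore nonzero modulo $\p$. So if $f(gY_l)\in\p$ for every $l$, then $\Delta\in\p$. But $\Delta$ has degree $\ll m$, so for a suitable $C_0$ this forces $\Delta=0$. Hence
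$$
\Prob\bigl(f(gX_m)\in\p\bigr)^w\leqslant\Prob(\Delta=0).
$$

Write $e=(e_1,\ldots,e_w)$. If $\Delta=0$, there is a least $l$ such that $e(Y_l)$ lies in the $K$-span of $e(Y_1),\ldots,e(Y_{l-1})$. Fix $l$, and condition on values of $Y_1,\ldots,Y_{l-1}$ for which these $l-1$ vectors are independent. Bordering a nonzero minor of order $l-1$, we obtain a function $Q=\sum_ic_ie_i$ which vanishes at $x$ whenever $e(x)$ lies in their span. The coefficients $c_i\in R$ have degree $\ll m$ and are not all zero. (For $l=1$, take $Q=e_1$.)

Since the $e_i$ are independent, $Q$ is a nonzero function of degree $\ll m$ on $G$, and hence on $H$. Applying Proposition~\ref{prop-escape} to $Y_l$ and summing over $l$, we get $\Prob(\Delta=0)\ll mq^{-m^\alpha/2}$. We may take $\eta=(\log q)/(4w)$.
\end{proof}

\section{Statement and proof of the main result}\label{sec-main}

Let $B_\p\subset\widehat\Gamma$ be the set on which $f$ vanishes modulo $\p^2$. Let $c(\Gamma,f)$ be the measure of the complement of $\bigcup_\p B_\p$. By~\eqref{product} and~\eqref{jet-square},
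\begin{equation}\label{euler}
c(\Gamma,f)=c_\Sigma\prod_{\p\notin\Sigma}(1-\rho(\p)),
\end{equation}
where $c_\Sigma$ is the measure of the complement of $\bigcup_{\p\in\Sigma}B_\p$. The product converges absolutely by Lemma~\ref{lem-codim}.

\begin{theorem}\label{thm-main}
Let $\Oo$, $G$, $\Gamma$ and $(X_k)$ be as in Section~\ref{sec-walk}, with $\Gamma$ satisfying {\rm(SA)}. Let $f\in\Oo[G]$ be nonzero, with $K[G]/(f)$ reduced. There is $\beta>0$, depending only on $\dim G_K$, such that the following hold.

(i) For all $k,M\geqslant1$,
$$
\Prob\bigl(f(X_k)\in\p^2\text{ for some }\p\text{ with }\deg\p>M\bigr)\ll q^{-M}+\exp(-k^\beta).
$$

(ii) For all $k\geqslant1$,
$$
\Prob(f(X_k)\text{ is square-free})=c(\Gamma,f)+O(\exp(-k^\beta)).
$$

(iii) We have $c(\Gamma,f)>0$ if and only if $f(\gamma)$ is square-free for some $\gamma\in\Gamma$. In that case the set of such $\gamma$ is Zariski dense in $G_K$.
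\end{theorem}

\begin{remarks}
$(i)$ Zariski density cannot replace (SA). If $\Gamma\subset SL(n,\F_q[t^p])$ and $f$ is a diagonal entry, then $f(1)=1$ is square-free. Yet all the values of $f$ are $p$-th powers, so the only square-free ones are constants.

$(ii)$ Orbits are covered by the theorem. For a vector $v\in\Oo^n$ and a polynomial $F$ on $\Oo^n$, take $f(g)=F(gv)$, provided that this function satisfies the hypothesis.

$(iii)$ The polynomial $f$ may be inseparable. Lemma~\ref{lem-codim} uses only smoothness over $\F_q$, and not over $K$.
\end{remarks}

We shall take $\beta=\alpha^2/2$.

\subsection{Large primes}
The following estimate is the heart of the proof. It uses the two self-contained statements of the appendix.

\begin{proposition}\label{prop-large}
We have
$$
\Prob\bigl(f(X_k)\in\p^2\text{ for some }\p\text{ with }\deg\p>k^\alpha\bigr)\ll\exp(-k^\beta).
$$
\end{proposition}

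\begin{proof}
We may assume that $k$ is large, so that the primes in question lie outside $\Sigma$. Put
$$
m=\lfloor k^\alpha/C_0\rfloor,\qquad J=\lceil\exp(\eta m^\alpha/2)\rceil,
$$
with $C_0$ and $\eta$ as in Proposition~\ref{prop-oneprime}. Write $X_k=AY$, where $A=X_{k-m}$ and $Y$ is the product of the last $m$ steps. These two variables are independent, and $Y$ has the law of $X_m$. We apply Proposition~\ref{prop-sieve} to the sets
$$
\mathcal B(a,y)=\{\p\mid\deg\p>k^\alpha,\ f(ay)\in\p^2\}.
$$
By Proposition~\ref{prop-oneprime}, its first hypothesis holds with $\eps_1\ll\exp(-\eta m^\alpha)$.

To check the second, fix values $y_1,\ldots,y_J$ of $Y$. Define morphisms of $\F_q$-schemes
$$
\phi_i:Z\to H,\qquad\phi_i(z)=z\,j(y_i)^{-1}.
$$
They are given by polynomials of degree $\ll m$. Since $\dim H=2d+1$ and $\dim Z\leqslant2d-1$, Lemma~\ref{lem-aux} provides a nonzero regular function $Q$ on $H$, of degree at most $D$, such that $Q\circ\phi_i=0$ for all $i$. Here $D\ll J^{1/2}m^d$ can be chosen independently of the $y_i$. The function $Q$ depends on the $y_i$, but not on $A$.

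Let $a$ be a value of $A$, and let $\p\in\mathcal B(a,y_i)$. By~\eqref{jet-square}, the reduction $z$ of $j(ay_i)$ modulo $\p$ lies in $Z(\F_\p)$. Since $j$ is a homomorphism, the reduction of $j(a)$ is $\phi_i(z)$. It follows that
$$
\p\mid Q(j(a))\qquad\text{for every }\p\in\bigcup_{i\leqslant J}\mathcal B(a,y_i).
$$
The element $Q(j(a))\in R$ has degree $\ll Dk$. If it is nonzero, the union therefore contains $\ll Dk$ primes. By Proposition~\ref{prop-escape}, and because $k-m\geqslant k/2$, the second hypothesis holds with
$$
N\ll Dk,\qquad\eps_2\ll Dq^{-(k/2)^\alpha/2}.
$$

Proposition~\ref{prop-sieve} now shows that the probability in the statement is
$$
\ll km^dJ^{-1/2}+J\exp(-\eta m^\alpha)+J^{1/2}m^dq^{-(k/2)^\alpha/2}.
$$
We have $m^\alpha\asymp k^{\alpha^2}$ and $\alpha^2<\alpha$. So each term is $\ll\exp(-ck^{\alpha^2})$ for some $c>0$, which is enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
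We may assume throughout that $k$ is large.

For (i), we may also assume that $M$ exceeds the degrees of the primes in $\Sigma$. By Proposition~\ref{prop-equi} and Lemma~\ref{lem-codim}, the primes with $M<\deg\p\leqslant k^\alpha$ contribute at most
$$
\sum_{M<\deg\p\leqslant k^\alpha}\bigl(\rho(\p)+\exp(-\sqrt k)\bigr)\ll q^{-M}+q^{k^\alpha}\exp(-\sqrt k).
$$
Since $\alpha\leqslant1/8$, this is acceptable. The remaining primes are covered by Proposition~\ref{prop-large}.

\medskip
For (ii), put $M=r=\lfloor k^{\alpha/2}\rfloor$. Let $U\subset\widehat\Gamma$ be the complement of the union of the $B_\p$ with $\deg\p\leqslant M$. By (i),
$$
\Prob(f(X_k)\text{ is square-free})=\Prob(X_k\in U)+O(\exp(-k^\beta)).
$$
By Lemma~\ref{lem-codim} we also have $\nu(U)=c(\Gamma,f)+O(q^{-M})$. It remains to compare $\Prob(X_k\in U)$ with $\nu(U)$.

Let $B_\m=\bigcap_{\p\mid\m}B_\p$, and let $\omega(\m)$ be the number of prime factors of $\m$. The Bonferroni inequalities give
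\begin{equation}\label{bonf}
\Bigl|\mathbf 1_U-\sum_{\omega(\m)<r}(-1)^{\omega(\m)}\mathbf 1_{B_\m}\Bigr|\leqslant\sum_{\omega(\m)=r}\mathbf 1_{B_\m},
\end{equation}
where $\m$ runs over products of distinct primes of degree at most $M$. Every $\m$ that occurs has degree at most $rM\leqslant k^\alpha$, so there are $\ll q^{k^\alpha}$ of them. We integrate~\eqref{bonf} against the law of $X_k$ and against $\nu$, and we compare the two results term by term using Proposition~\ref{prop-equi}. This yields
$$
|\Prob(X_k\in U)-\nu(U)|\ll q^{k^\alpha}\exp(-\sqrt k)+\sum_{\omega(\m)=r}\nu(B_\m).
$$
By~\eqref{product} and Lemma~\ref{lem-codim}, the last sum is at most
$$
3^{-r}\sum_\m3^{\omega(\m)}\nu(B_\m)\leqslant3^{-r}\,4^{|\Sigma|}\prod_{\p\notin\Sigma}(1+3\rho(\p))\ll3^{-r}.
$$
As $\beta<\alpha/2$, this proves (ii).

\medskip
For (iii), suppose that $f(\gamma)$ is square-free for some $\gamma\in\Gamma$. Then every factor in~\eqref{euler} is positive. The product converges absolutely, so $c(\Gamma,f)>0$.

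Conversely, if $c(\Gamma,f)>0$, then by (ii) the value $f(X_k)$ is square-free with probability bounded away from $0$ for large $k$. By Proposition~\ref{prop-escape}, $X_k$ lies in a given proper closed subset of $G_K$ with probability tending to $0$. This gives both the existence and the Zariski density of the elements $\gamma$ with $f(\gamma)$ square-free.\qed

\subsection{Proof of Theorem~\ref{thm-sl} and Corollary~\ref{cor}}
We use the strong approximation theorem of Weisfeiler~\cite[Th.~1.1]{We}; see also Pink~\cite{Pi}, who treats all characteristics. It implies the following statement. Suppose that $p\geqslant5$, that $G_K$ is absolutely almost simple and simply connected, and that $\Gamma\subset G(\Oo)$ is finitely generated and Zariski dense. If the traces of $\Gamma$ in the adjoint representation generate the field $K$, then $\Gamma$ is dense in $\prod_{\p\notin\Sigma_0}G(\Oo_\p)$ for some finite set $\Sigma_0$. Here $\Oo_\p$ is the completion at $\p$.

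After enlarging $\Sigma_0$ so that $G$ is smooth outside it, this gives (SA) by Hensel's lemma. In $SL(n)$ the adjoint trace of $\gamma$ is $\Tr(\gamma)\Tr(\gamma^{-1})-1$. Theorem~\ref{thm-sl} is therefore a special case of Theorem~\ref{thm-main}.

\medskip
For Corollary~\ref{cor}(i), we must check that the discriminant of the characteristic polynomial has no repeated factor on $SL(n)$. We may work over an algebraic closure of $K$. By Steinberg~\cite{St}, the characteristic polynomial map is smooth on the set of regular elements, and the complement of that set has codimension $3$. It therefore suffices to show that the discriminant is generically reduced on the space of monic polynomials of degree $n$ with constant term $(-1)^n$.

For $n=2$ the discriminant is $a^2-4$, which is reduced since $p$ is odd. Let $n\geqslant3$. Polynomials with at most $n-2$ distinct roots form a subset of codimension at least $2$. Near a polynomial with exactly $n-1$ distinct roots, we can take as \'etale coordinates the coefficients of the quadratic factor $T^2+aT+b$ carrying the double root, together with all but one of the simple roots. The discriminant is then a unit times $a^2-4b$, which is reduced.

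\medskip
For (ii), let $\mu$ give mass $1/2$ to the identity and mass $1/8$ to each of the four matrices $g_ag_b$ with $a,b\in\{t,t+1\}$. The group $\Gamma\subset SL(2,\F_p[t])$ that they generate contains
$$
g_t^{-1}g_{t+1}=\begin{pmatrix}1&0\\1&1\end{pmatrix}\quad\text{and}\quad u=g_{t+1}g_t^{-1}=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
So it contains $SL(2,\F_p)$, which is not solvable. It is also infinite, since $\Tr(u^cg_t^2)=t^2+ct+2$ is not constant. Hence it is Zariski dense.

The field generated by the squares of the traces contains $(t^2+ct+2)^2$ for $c=0,1,-1$. It thus contains $t^2$ and $t(t^2+2)$, and so it is $\F_p(t)$. Finally,
$$
\Tr(u^2g_t^2)^2-4=t(t+2)(t^2+2t+4)
$$
is square-free for $p\geqslant5$. Theorem~\ref{thm-sl}, applied to $f=\Tr^2-4$, shows that $2^{-k}\sum_l\binom kl\theta_l$ tends to a positive limit. This implies the assertion.\qed

\section{Appendix: A sieve for large primes}

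The two statements below do not depend on the rest of the paper. The first is the familiar construction of an auxiliary polynomial by counting dimensions.

\begin{lemma}\label{lem-aux}
Let $V$ be a variety of dimension $e\geqslant2$ in an affine space over a field, and let $Z\subset V$ be a closed subscheme of dimension at most $e-2$. There is a constant $C$, depending only on $V$ and $Z$, with the following property. Let $h,J\geqslant1$ be integers, and let $\phi_1,\ldots,\phi_J:Z\to V$ be morphisms given by polynomials of degree at most $h$. Then there is a nonzero regular function $Q$ on $V$, of degree at most $CJ^{1/2}h^{(e-2)/2}$, such that $Q\circ\phi_i=0$ for all $i$.
\end{lemma}

\begin{proof}
By the growth of Hilbert functions, for $D\geqslant1$ the functions of degree at most $D$ on $V$ form a space of dimension at least $c_1D^e$. Those of degree at most $hD$ on $Z$ form a space of dimension at most $c_2(hD)^{e-2}$. Here $c_1$ and $c_2$ are positive and depend only on $V$ and $Z$. The linear map $Q\mapsto(Q\circ\phi_i)_{i\leqslant J}$ therefore has a nonzero kernel as soon as $c_1D^2>c_2Jh^{e-2}$.
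\end{proof}

The second turns a bound for the total number of primes attached to many samples into a bound for the probability that one sample has any such prime.

\begin{proposition}\label{prop-sieve}
Let $A$ and $Y$ be independent random variables taking finitely many values. To each pair of values $(a,y)$ attach a set $\mathcal B(a,y)$, possibly infinite. Let $J\geqslant1$ be an integer, and let $N,\eps_1,\eps_2\geqslant0$. Assume that
\begin{enumerate}
\item for every value $a$ and every $\p$, we have $\Prob(\p\in\mathcal B(a,Y))\leqslant\eps_1$;
\item for all values $y_1,\ldots,y_J$, we have $\Prob\bigl(\bigl|\bigcup_{i\leqslant J}\mathcal B(A,y_i)\bigr|>N\bigr)\leqslant\eps_2$.
\end{enumerate}
Then
$$
\Prob(\mathcal B(A,Y)\neq\emptyset)\leqslant\frac NJ+J\eps_1+\eps_2 .
$$
\end{proposition}

\begin{proof}
Let $\theta$ be the probability to be estimated. Fix an element $b(a,y)$ in each nonempty set $\mathcal B(a,y)$. Let $Y_1,\ldots,Y_J$ be independent copies of $Y$, independent of $A$. Let $E_i$ be the event that $\mathcal B(A,Y_i)$ is nonempty, and on that event put $b_i=b(A,Y_i)$. If $L$ is the number of distinct elements among the $b_i$, then
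$$
L\geqslant\sum_i\mathbf 1_{E_i}-\sum_{i<i'}\mathbf 1_{E_i\cap E_{i'}\cap\{b_i=b_{i'}\}}.
$$
The event with index $(i,i')$ implies that $b_i\in\mathcal B(A,Y_{i'})$. Conditioning on $A$ and $Y_i$, we see from (1) that it has probability at most $\eps_1$. Thus $\E(L)\geqslant J\theta-J^2\eps_1$.

On the other hand, $L\leqslant J$ and $L\leqslant|\bigcup_i\mathcal B(A,Y_i)|$. Conditioning on $Y_1,\ldots,Y_J$ and using (2), we get $\E(L)\leqslant N+J\eps_2$. The result follows on comparing the two bounds.
\end{proof}

\end{document}
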